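\documentclass[runningheads,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\dL}{\textsf{dL}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\states}{\mathcal{S}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\with}{\,\&\,}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Ex}{\mathrm{Ex}}

\begin{document}
\title{Complete Hybrid Systems Reachability\\ with Exact Guards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Complete Hybrid Systems Reachability with Exact Guards}
\institute{}
\maketitle

\begin{abstract}
This paper proves absolute completeness of differential dynamic logic for robust reachability of hybrid systems with \emph{exact} guards, evolution domains and targets: equations and weak inequalities may occur anywhere.
The main result is that a formula is provable whenever it stays valid under some finite bound on resources and some arbitrarily small disturbance of its differential equations.
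This contains the completeness theorem of Abou El Wafa and Platzer for strict sentences, and it extends the equivalence of validity and provability to \emph{event-triggered} systems.
A second theorem covers well-conditioned runs to exact targets. It implies that almost every point reachable by a strict program is provably reachable.
No new axioms are needed.
\end{abstract}

\section{Introduction}

Hybrid systems switch when something happens exactly: a ball touches the ground, a tank runs empty, or a timer expires.
Their models therefore use equations as guards and closed sets as evolution domains.
These features are the hardest ones for completeness, because they leave no margin in which the error of a numerical approximation could be absorbed.

Abou El Wafa and Platzer \cite{AP} showed that differential dynamic logic (\dL) proves every valid \emph{strict} reachability sentence, in which all claims are strict inequalities and all assumptions are weak ones.
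Strictness excludes equality guards, closed evolution domains in reachability modalities, and exact targets. It thus excludes even the bouncing ball.
The restriction cannot simply be deleted, since one weak inequality already rules out every complete calculus (Proposition~\ref{prop:limit}).

This paper moves the robustness requirement from the \emph{arithmetic} to the \emph{dynamics}.
Guards, resets, domains and quantifiers are unrestricted and are read exactly.
A formula only has to survive an arbitrarily small disturbance of its differential equations, within an arbitrarily large finite budget.
Neither quantity occurs in the formula, and what is proved is the formula itself with its usual semantics.
Valid strict sentences meet this requirement automatically, and so do valid specifications of systems with non-grazing events.

\subsubsection{Contributions.}
First, every robustly valid \dL\ formula is shown to be provable, with no syntactic restriction (Theorem~\ref{thm:main}).
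The key is a semialgebraic invariant between the exact and the disturbed reachable set inside an \emph{arbitrary} semialgebraic domain (Lemma~\ref{lem:inv}).
Second, validity and provability are shown to coincide on a syntactic event-triggered fragment that properly contains the strict one (Corollary~\ref{cor:event}).
Third, completeness is proved for well-conditioned runs to targets given by any number of equations (Theorem~\ref{thm:exact} and Corollary~\ref{cor:ae}).

\subsubsection{Related Work.}
The closest result is \cite{AP}, which builds on completeness for open properties of compact initial value problems \cite{PQ25}.
Platzer and Qian \cite{PQ26} subsequently proved completeness for bounded-time safety of a differential equation without a positive safety margin, including certain domain constraints.
They characterize their notion of robustness by disturbances of size $\varepsilon t^k$.
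That disturbance model and the use of Taylor polynomials near the initial time are adopted here, for arbitrary formulas, hybrid programs and domains.
The derivations rest on the axiomatizations of invariants \cite{PT} and of liveness \cite{TP}.

Noise as a route to decidability appears in \cite{Fr,Ra14}, and robust safety yields barrier certificates \cite{Ra18}.
In $\delta$-reachability \cite{KGCC} the guards themselves are relaxed, so a positive answer does not establish exact reachability.
Robust systems of equations are treated by degree theory in \cite{FRZ}.

The geometric input is Kurdyka's $L$-regular decomposition \cite{Ku,KP}.
Kurdyka and Orro \cite{KO} obtain pieces in which paths are almost as \emph{short} as chords. Lemma~\ref{lem:convex} is a variant that controls their \emph{velocity}.
Theorem~\ref{thm:exact} carries out the variational proof of the Lyusternik--Graves theorem \cite{DR} inside \dL.

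\section{Differential Dynamic Logic and Disturbances}

This section fixes notation, defines robust validity, and identifies a syntactic fragment in which robustness comes for free.

\subsection{Syntax and Semantics}

Terms $v,w$ are polynomials with rational coefficients. Formulas and programs are given by
\begin{align*}
\varphi,\rho &::= v>w \mid v\geq w \mid \varphi\lor\rho \mid \varphi\land\rho \mid \exists x\,\varphi \mid \forall x\,\varphi \mid \dia{\alpha}\varphi \mid [\alpha]\varphi\\
\alpha,\beta &::= x:=v \mid {?\rho} \mid \alpha\cup\beta \mid \alpha;\beta \mid \alpha^* \mid x'=f\with\rho
\end{align*}
where $x$ and $f$ in a differential equation are tuples.
Negation is defined by the dualities, and $=$ by two weak inequalities.
States are elements of $\states=\R^V$ for a finite set $V$ containing the variables in use, and $\sem{\varphi}\subseteq\states$ is the usual semantics \cite{Pl12,AP}.

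A formula without modalities is \emph{arithmetic}.
Sets and parameterized families of sets are \emph{semialgebraic} if an arithmetic formula defines them, so coefficients are always rational.
A \emph{rectangle} is a product of intervals with rational endpoints, and $|\cdot|$ is the Euclidean norm.

\subsubsection{Strict Formulas.}
The strict reachability formulas of \cite{AP}, called \emph{strict} here, are built from $v>w$ by $\lor$, $\land$, $\exists x$, bounded quantifiers $\forall x{\in}[v,w]$, and modalities $\dia{\alpha}$ and $[\beta]$.
The program $\alpha$ must be \emph{strict}, meaning that its tests and domains are strict.
The program $\beta$ must be loop-free, and its tests and domains must be negations of strict formulas.
Each differential equation in $\beta$ contains a clock, and its domain bounds all evolving variables by a term that does not mention them.

\subsection{Robust Validity}

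For a differential equation $x'=f$, write $c$ for the variables that do not evolve, $a=(x_0,c)$ for the initial state, and $s$ for the elapsed time. The variables $x_0$ and $s$ are fresh.

\subsubsection{Disturbed Trajectories.}
Let $n\geq1$. An \emph{$n$-trajectory} from $\omega$ is a continuous curve $\gamma:[0,T]\to\states$ with $T\geq0$ and $\gamma(0)=\omega$ that changes only $x$ and, outside finitely many times, is $C^1$ and satisfies
\[|x'(s)-f(\gamma(s))|\leq(\min\{s,1\}/2)^n .\]
It is \emph{within budget} if $T\leq n$ and all variables occurring in $x'=f$ stay in $[-n,n]$.

Disturbances may be restricted further by a \emph{law}.
This is an arithmetic invariant $E$ of $x'=f,s'=1$, in the variables of this system and $x_0$, that holds when $s=0$ and $x=x_0$.
Laws can keep clocks exact, conserve energy, or switch disturbances off for equations with polynomial solutions.
Fix a law for each differential equation, by default $\mathit{true}$.
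For $X,Y\subseteq\states$, let $U_n(X,Y)$ be the set of states from which \emph{every $n$-trajectory that obeys the law and avoids $Y$ lies in $X$ and is within budget}.
So $U_n(X,Y)$ is a disturbed form of ``$X$ until $Y$''.

\subsubsection{Robust Semantics.}
The set $\sem{\varphi}_n$ is defined like $\sem{\varphi}$ for atoms, connectives and quantifiers.
For modalities put $\sem{\dia{\alpha}\varphi}_n=\dia{\alpha}_n\sem{\varphi}_n$ and $\sem{[\alpha]\varphi}_n=[\alpha]_n\sem{\varphi}_n$.
The operators $\dia{\alpha}_n$ and $[\alpha]_n$ have their usual clauses for assignment, choice and composition, and
\begin{align*}
\dia{?\rho}_nX&=\sem{\rho}_n\cap X, &
\dia{x'=f\with\rho}_nX&=U_n(\sem{\rho}_n,\sem{\rho}_n\cap X),\\
[?\rho]_nX&=\sem{\lnot\rho}_n\cup X, &
[x'=f\with\rho]_nX&=U_n(X,\sem{\lnot\rho}_n).
\end{align*}
The sets $\dia{\alpha^*}_nX$ and $[\alpha^*]_nX$ are the $n$-th iterates at $\emptyset$ of $Z\mapsto X\cup\dia{\alpha}_nZ$ and of $Z\mapsto X\cap[\alpha]_nZ$, respectively.
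In particular, a loop in a box modality has to terminate.
By structural induction, the operators are monotone, $\sem{\varphi}_n$ grows with $n$, and membership in it depends only on the free variables of $\varphi$.

\begin{definition}[Robust Validity]
A formula $\varphi$ is \emph{robustly valid} if $\sem{\varphi}_n=\states$ for some $n$ and some choice of laws.
\end{definition}

For example, for any terms $p,q$ in $x,y$ the formula
\[x=0\land y=0\to\dia{x'=1+p^2,\,y'=1+q^2\with x\leq1\land y\leq1}(x=1\lor y=1)\]
is robustly valid with $n=2$.
It does not matter which wall is hit, or whether the solution runs exactly into the corner.

\subsection{Event-Triggered Reachability Fragment}

Let $\rho$ be strict and let $g$ be a term with Lie derivative $\dot g$ along $x'=f$. Define
\begin{align*}
\mathrm{flow}(g)&\equiv x'=f\with\rho\land(g>0\lor(g=0\land\dot g\neq0)),\\
\mathrm{event}(g)&\equiv\mathrm{flow}(g);\,?(g=0\land\dot g<0).
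\end{align*}
A flow stays in $g\geq0$ and may start or end on the wall $g=0$, but may not graze it. An event has to end on the wall.
Their reachability properties need not be open. They are open only \emph{relative} to what is known about the state, and this knowledge is tracked by arithmetic formulas $C,D$.

The \emph{formulas over $C$} are generated as follows:
\begin{itemize}
\item all strict formulas, and all arithmetic $\theta$ such that $\sem{C\land\theta}$ is open in $\sem{C}$;
\item $\varphi\lor\rho$, $\varphi\land\rho$, $\exists x\,\varphi$ and $\forall x{\in}[v,w]\,\varphi$, for $\varphi,\rho$ over $C$ and $x$ not free in $C,v,w$;
\item $\dia{\alpha}\varphi$, for a program $\alpha:C\Rightarrow D$ and $\varphi$ over $D$.
\end{itemize}
The \emph{programs $C\Rightarrow D$} are generated as follows:
\begin{itemize}
\item $x:=v$, if it maps $\sem{C}$ into $\sem{D}$;
\item $?\rho$ for $\rho$ over $C$, if $C$ implies $D$, or if $\rho$ is arithmetic and $C\land\rho$ implies $D$;
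\item $\alpha\cup\beta$ for $\alpha,\beta:C\Rightarrow D$, and $\alpha;\beta$ for $\alpha:C\Rightarrow C'$ and $\beta:C'\Rightarrow D$;
\item $\alpha^*$ for $\alpha:C'\Rightarrow C'$, if $C$ implies $C'$ and $C'$ implies $D$;
\item $\mathrm{flow}(g)$, if $C$ implies $g\geq0$ and $(\exists x\,C)\land g\geq0$ implies $D$;
\item $\mathrm{event}(g)$, if $C$ implies $g\geq0$ and $(\exists x\,C)\land g=0\land\dot g<0$ implies $D$.
\end{itemize}
All side conditions are decidable.
A ball with air drag, $x'=v,\,v'=-1-v/10$, gives the program $\alpha\equiv\mathrm{event}(x);v:=-\frac45v$ of type $x\geq0\Rightarrow x\geq0$.
Hence $\dia{\alpha^*}(x+v^2<\frac1{100})$ is a formula over $1\leq x\leq2\land v=0$.

Call $\varphi$ \emph{stable on $C$} if each $\omega\in\sem{C\land\varphi}$ has a neighborhood $O$ with $O\cap\sem{C}\subseteq\sem{\varphi}_n$ for some $n$.

\begin{theorem}[Stability]\label{thm:stable}
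Every formula over $C$ is stable on $C$.
\end{theorem}

The reason is that a disturbed trajectory still crosses the wall, at a nearby time. The proof is in Appendix~\ref{app:stable}.

\section{Proof Calculus}

Provability $\vdash$ refers to the sound calculus of \cite{Pl12,Pl17,PT,TP}. As in \cite{AP}, tests and domains may be arbitrary formulas. This section lists what is used.

\subsubsection{Basic Rules.}
The calculus contains first-order logic, all valid arithmetic formulas, the axioms for discrete programs, and the modal principles of monotonicity, vacuity and Barcan.
For differential equations it has differential cut and weakening, allows the domain to be assumed initially, and allows a fresh clock to be added or removed.
These rules are used without mention.

\subsubsection{Invariance and Liveness.}
Platzer and Tan \cite{PT} prove that, for arithmetic $I$ and $Q$, \emph{every valid formula $I\to[x'=f\with Q]I$ is provable}. This fact is called dInv.
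The following axioms are from \cite{TP}. In SAR the formulas $P,Q$ are arithmetic, and in BEx the arithmetic formula $B$ defines a bounded set of values of $x$.
\begin{align*}
&\text{DR}&&[x'=f\with R]Q\to(\dia{x'=f\with R}P\to\dia{x'=f\with Q}P)\\
&\text{K\&}&&[x'=f\with Q\land\lnot P]\lnot G\to(\dia{x'=f\with Q}G\to\dia{x'=f\with Q}P)\\
&\text{SAR}&&[x'=f\with\lnot(P\land Q)]Q\to(\dia{x'=f}P\to\dia{x'=f\with Q}P)\\
&\text{BEx}&&\forall t\,\dia{x'=f,s'=1}(s>t\lor\lnot B)
\end{align*}

\subsubsection{Axioms for Exact Targets.}
Section~\ref{sec:exact} also uses the following axioms \cite{PT,TP}. In Dadj the variables $y$ are fresh, and in BDG they do not occur in $f,Q,P,k$.
\begin{align*}
&\text{Uniq}&&\dia{x'=f\with Q}P\land\dia{x'=f\with R}P\to\dia{x'=f\with Q\land R}P\\
&\text{Dadj}&&\dia{x'=f(x)\with Q(x)}x=y\leftrightarrow\dia{y'=-f(y)\with Q(y)}y=x\\
&\text{BDG}&&[x'{=}f,y'{=}g\with Q]\,|y|^2{\leq}k\to(\dia{x'{=}f,y'{=}g\with Q}P\leftrightarrow\dia{x'{=}f\with Q}P)
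\end{align*}
Finally, the real induction axiom \cite{PT} for the equation $s'=1$, rewritten with the solution axiom, gives for every formula $\varphi(s)$ the scheme RI:
\[\varphi(r)\land\forall y{\geq}r\,\bigl(\forall s{\in}[r,y)\,\varphi(s)\to\exists\delta{>}0\,\forall s{\in}[y,y{+}\delta]\,\varphi(s)\bigr)\to\forall s{\geq}r\,\varphi(s).\]

\begin{remark}
The two additional axioms of \cite{AP} are not used.
This matters because its Euler axiom, as printed in the arXiv version, tests the domain only at grid points and is therefore unsound.
With $k=1$, $m=2$, $\ell=\frac1{100}$ and $h=3$ it yields $\tau=0\to\dia{\tau'=1\with\tau<1}\tau>2$.
Corollary~\ref{cor:event} recovers the theorem of \cite{AP} without that axiom.
\end{remark}

\section{Completeness for Robust Reachability with Exact Guards}

The main result places an arithmetic formula between robust truth and provable truth.

\begin{theorem}[Completeness for Robust Validity]\label{thm:main}
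Every robustly valid \dL\ formula is provable.
More precisely, from any formula $\varphi$, any $n$ and any laws one can compute an arithmetic formula $\theta$ such that
\[\sem{\varphi}_n\subseteq\sem{\theta}\qquad\text{and}\qquad\vdash\theta\to\varphi .\]
\end{theorem}

The difficulty lies in the evolution domains.
A domain may be thin or singular, or consist of parts that come arbitrarily close to one another.
A tube around the solution then contains points that no disturbed trajectory can reach \emph{inside the domain}, however narrow the tube is.
So the invariants have to follow the geometry of the domain.

\subsection{Invariants in Arbitrary Domains}

The invariants are built in three steps, whose proofs are in Appendix~\ref{app:inv}.
Call $A\subseteq\R^k$ \emph{$\eta$-convex} if, for all $p\in A$ and all $q$ in the closure of $A$, there is a continuous path $\sigma:[0,1]\to\R^k$ from $p$ to $q$ with $\sigma([0,1))\subseteq A$ that is $C^1$ on $(0,1)$ and satisfies $|\sigma'-(q-p)|\leq\eta|q-p|$ there.

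\begin{lemma}[Almost Convex Cells]\label{lem:convex}
For every $\eta>0$, every semialgebraic family of bounded subsets of $\R^k$ is a finite union of semialgebraic families of $\eta$-convex sets.
\end{lemma}

Inside such a cell, any detour can be replaced by an almost straight path. This makes reachability by slow paths semialgebraic, up to a factor in the speed.

\begin{lemma}[Lipschitz Reachability]\label{lem:lip}
For every semialgebraic family of bounded sets $A_a\subseteq\R\times\R^d$ there is a semialgebraic family of reflexive and transitive relations $\preceq_a$ on $A_a$ with the following properties.
\begin{enumerate}
\item If the graph of an analytic $1$-Lipschitz function $y:[r_0,r_1]\to\R^d$ lies in $A_a$, then $(r_0,y(r_0))\preceq_a(r_1,y(r_1))$.
\item If $p\preceq_a q$, then $A_a$ contains the graph, from $p$ to $q$, of a $2$-Lipschitz function that is $C^1$ outside finitely many points.
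\end{enumerate}
\end{lemma}

After rescaling around a Taylor polynomial, solutions become $1$-Lipschitz, while $2$-Lipschitz paths become $n$-trajectories. Transitivity then turns into invariance.

\begin{lemma}[Invariant Interpolation]\label{lem:inv}
Let $n\geq1$, and let $D(a,s,x)$ be an arithmetic formula that implies $s\geq0$ and bounds $s$ and all variables of $x'=f$ by a constant.
One can compute an arithmetic formula $R(a,s,x)$ such that:
\begin{enumerate}
\item $D(a,0,x_0)$ implies $R(a,0,x_0)$;
\item $R$ is an invariant of $x'=f,s'=1\with D$;
\item if $R(a,s,x)$ holds, then some $n$-trajectory from $a$ satisfies $D$ throughout and ends in $x$ at time $s$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Completeness}

\begin{proof}[of Theorem~\ref{thm:main}]
Consider first one differential equation with law $E$, and arithmetic formulas $P,Q$.
Let $B$ say that $s\leq n$ and that all variables of $x'=f$ lie in $[-n,n]$. Let $B^+$ say the same with $n+1$.

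\emph{Continuous safety.}
Take $R$ from Lemma~\ref{lem:inv} for $D\equiv Q\land E\land B^+\land s\geq0$, and put
\[W(a)\equiv(Q\to B)|_{s=0,x=x_0}\land\forall s\,\forall x\,(R\to P\land B).\]
Every $a\in U_n(\sem{P},\sem{\lnot Q})$ satisfies $W$. The first conjunct follows from the trajectory of duration $0$, and the second from part~3 of the lemma.

The formula $W\land R$ is an invariant of $x'=f,s'=1\with Q$.
Indeed, a solution in $Q$ that starts in $W\land R$ starts in $D$, so it keeps $E$ and $s\geq0$ true.
As long as it stays in $B^+$, it stays in $R$ by part~2, and hence in $B$. By continuity it never leaves $B^+$.
Moreover, $W\land Q$ implies $R$ at $s=0$, $x=x_0$ by part~1. Thus dInv gives
\begin{equation}\label{eq:box}
\vdash W\land x=x_0\land s=0\to[x'=f,s'=1\with Q](P\land B).
\end{equation}
Reading $W$ as a formula in the current state, it follows that $\vdash W\to[x'=f\with Q]P$.

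\emph{Continuous reachability.}
Apply the previous case with domain $\lnot(P\land Q)$ and postcondition $Q$.
The resulting $W$ holds on $U_n(\sem{Q},\sem{P\land Q})$.
Under the assumptions of \eqref{eq:box}, $[x'=f,s'=1\with\lnot(P\land Q)](Q\land B)$ is provable.
BEx gives $\dia{x'=f,s'=1}\lnot B$, so K\& gives $\dia{x'=f,s'=1}(P\land Q)$.
Then SAR yields $\vdash W\to\dia{x'=f\with Q}P$.

\emph{Induction.}
Prove the theorem for $\varphi$ and $\lnot\varphi$ by structural induction, together with the following claim about programs.
For every arithmetic $P$ there are arithmetic $\theta,\theta'$ with
\[\dia{\alpha}_n\sem{P}\subseteq\sem{\theta},\quad\vdash\theta\to\dia{\alpha}P,\qquad[\alpha]_n\sem{P}\subseteq\sem{\theta'},\quad\vdash\theta'\to[\alpha]P.\]
Write $\theta_\rho$ for the formula obtained for $\rho$.
Atoms are kept, and connectives and quantifiers are applied to the formulas obtained for their arguments.
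For a modality with postcondition $\rho$, use the claim with $P\equiv\theta_\rho$ and monotonicity.

For the claim, an assignment is substituted into $P$. A test $?\rho$ gives $\theta_\rho\land P$ and $\theta_{\lnot\rho}\lor P$.
Choice and composition follow from their axioms.
For a loop, start with $\mathit{false}$ and apply the claim for the body $n$ times, each time taking the disjunction (for diamonds) or conjunction (for boxes) with $P$. The iteration axiom justifies each step.
For $\dia{x'=f\with\rho}P$ use continuous reachability with $Q\equiv\theta_\rho$, where $\vdash Q\to\rho$.
For $[x'=f\with\rho]P$ use continuous safety with $Q\equiv\lnot\theta_{\lnot\rho}$, where $\vdash\rho\to Q$.
The inclusions hold since $U_n$ is monotone in both arguments.

If $\sem{\varphi}_n=\states$, then $\theta_\varphi$ is a valid arithmetic formula, and so $\vdash\varphi$.\qed
\end{proof}

In the event-triggered fragment no semantic hypothesis remains.

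\begin{corollary}[Completeness for Event-Triggered Reachability]\label{cor:event}
Let $\varphi$ be a formula over $C$, where $C$ defines a compact set of values for the free variables of $C\to\varphi$.
Then $C\to\varphi$ is valid iff it is robustly valid iff it is provable.
\end{corollary}

\begin{proof}
If it is valid, Theorem~\ref{thm:stable} and compactness give one $n$ with $\sem{C}\subseteq\sem{\varphi}_n$.
The other implications are Theorem~\ref{thm:main} and soundness.\qed
\end{proof}

The theorem of \cite{AP} is the case where $C\equiv\mathit{true}$ and $\varphi$ is a strict sentence.
Deciding the validity of $\theta$ in Theorem~\ref{thm:main} gives another consequence.

\begin{corollary}
There is an algorithm that, given any \dL\ formula $\varphi$ and any $n$, either outputs a proof of $\varphi$ or correctly reports that $\sem{\varphi}_n\neq\states$.
\end{corollary}

The finite budget cannot be dropped, even when there is nothing to disturb.

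\begin{proposition}\label{prop:limit}
If strict sentences may contain one weak inequality as an additional atom, their validity is not semi-decidable, even without differential equations.
\end{proposition}

\begin{proof}
Let $\mathit{init}$ initialize a counter machine, and let $\mathit{step}$ execute one instruction and block if the machine has halted.
Both can be strict, since integer values can be compared with half-integers. The sentence
\[\forall u{\in}[0,1]\,\bigl(u\leq0\lor\dia{\mathit{init};k:=0;(\mathit{step};k:=k+1)^*}\,ku>1\bigr)\]
is valid iff the machine runs forever.\qed
\end{proof}

\section{Completeness for Exact Targets}\label{sec:exact}

A target given by several equations, such as a single point, is usually not robustly reachable, because a disturbance can push the last evolution past it.
It may still be reachable by tuning \emph{earlier} choices.
This section shows that such tuning is provable whenever its condition number is finite.

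Let $\varphi\equiv\exists y\,\dia{\alpha}\psi$, where $y$ is a tuple of variables, and $\psi$ and all tests and domains of $\alpha$ are arithmetic.
A \emph{path} $\pi_1;\dots;\pi_m$ arises from $\alpha$ by resolving choices and unrolling loops.
A \emph{sketch} $z$ along it consists of states $\omega_0,\dots,\omega_m$ and a duration $t_i\geq0$ for each continuous step.
Its discrete steps must be executed correctly, its continuous steps may change only their evolving variables $x^i$, and $\omega_m$ must satisfy $\psi$.
With $\Phi_i$ the flow of step $i$, put
\[F(z)=\bigl(\omega_0|_{V\setminus y},\ (\omega_i|_{x^i}-\Phi_i(\omega_{i-1},t_i))_i\bigr)\]
wherever the flows exist. Thus $F$ records the input and the \emph{defects} of the continuous steps.

\begin{definition}[Well-Conditioned Run]
A sketch $z^*$ with $F(z^*)=(\omega|_{V\setminus y},0)$ is a \emph{well-conditioned run from $\omega$} if there are a closed semialgebraic set $S\ni z^*$ of sketches and $K,\varepsilon>0$ such that, for all $z\in S$ with $|z-z^*|\leq\varepsilon$:
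\begin{enumerate}
\item[(a)] for each $|e|\leq\varepsilon$ there is $z'\in S$ with $F(z')=F(z)+e$ and $|z'-z|\leq K|e|$;
\item[(b)] for each continuous step $x'=f\with Q$, every piecewise $C^1$ curve with $|x'-f|\leq\varepsilon$ that leads from $\omega_{i-1}$ to $\omega_i$ in time $t_i$ stays in $Q$.
\end{enumerate}
\end{definition}

Condition (a) is metric regularity. It holds if $S$ is a manifold near $z^*$ on which $F$ is a submersion.
Condition (b) holds, for instance, if the domains are open and contain the run.

\begin{theorem}[Completeness for Well-Conditioned Runs]\label{thm:exact}
If $\varphi$ has a well-conditioned run from $\omega$, then $\vdash O\to\varphi$ for some open rectangle $O\ni\omega$.
Hence $\vdash C\to\varphi$ if the arithmetic formula $C$ defines a compact set of such states.
\end{theorem}

By Sard's theorem the hypothesis holds for almost all targets.

\begin{corollary}[Almost All Targets]\label{cor:ae}
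Let $\alpha$ be a strict program, $\theta$ an arithmetic formula and $v$ a tuple of terms. Let $y$ list all their variables, and let $u$ be a fresh tuple.
For Lebesgue-almost every value of $u$ for which $\exists y\,(\theta\land\dia{\alpha}v=u)$ is true, this formula is provable on an open rectangle around that value.
\end{corollary}

Both proofs are in Appendix~\ref{app:exact}. The run is obtained inside \dL\ as the minimizer of a penalized defect, so its generally transcendental coordinates never have to be named.

\section{Conclusion}

Absolute completeness for hybrid systems reachability does not depend on strict arithmetic.
Robustness of the dynamics within a finite budget suffices, whatever the guards and domains are, and it is automatic for non-grazing events.
Exact targets are provably reachable whenever the run is well-conditioned.

Completeness for purely existential reachability with \emph{no} robustness or conditioning hypothesis is not settled here.
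As observed in \cite{PQ25}, it would decide the bounded continuous Skolem problem for polynomial differential equations.
The size of the invariants in Lemma~\ref{lem:inv} also remains to be studied.

\begin{thebibliography}{99}
\bibitem{AP} Abou El Wafa, N., Platzer, A.: Complete robust hybrid systems reachability. arXiv:2602.22853 (2026)
\bibitem{DR} Dontchev, A.L., Rockafellar, R.T.: Implicit Functions and Solution Mappings, 2nd edn. Springer (2014)
\bibitem{FRZ} Franek, P., Ratschan, S., Zgliczy\'nski, P.: Quasi-decidability of a fragment of the first-order theory of real numbers. J. Autom. Reason. \textbf{57} (2016)
\bibitem{Fr} Fr\"anzle, M.: Analysis of hybrid systems: An ounce of realism can save an infinity of states. In: CSL (1999)
\bibitem{KGCC} Kong, S., Gao, S., Chen, W., Clarke, E.M.: dReach: $\delta$-reachability analysis for hybrid systems. In: TACAS (2015)
\bibitem{Ku} Kurdyka, K.: On a subanalytic stratification satisfying a Whitney property with exponent 1. In: Real Algebraic Geometry. Lecture Notes in Math. 1524 (1992)
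\bibitem{KO} Kurdyka, K., Orro, P.: Distance g\'eod\'esique sur un sous-analytique. Rev. Mat. Univ. Complut. Madrid \textbf{10} (1997)
\bibitem{KP} Kurdyka, K., Parusi\'nski, A.: Quasi-convex decomposition in o-minimal structures. Application to the gradient conjecture. Adv. Stud. Pure Math. \textbf{43} (2006)
\bibitem{Mi} Miller, C.: Expansions of dense linear orders with the intermediate value property. J. Symb. Log. \textbf{66} (2001)
\bibitem{Pl12} Platzer, A.: The complete proof theory of hybrid systems. In: LICS (2012)
\bibitem{Pl17} Platzer, A.: A complete uniform substitution calculus for differential dynamic logic. J. Autom. Reason. \textbf{59} (2017)
\bibitem{PQ25} Platzer, A., Qian, L.: Axiomatization of compact initial value problems: Open properties. J. ACM \textbf{72} (2025)
\bibitem{PQ26} Platzer, A., Qian, L.: Differential equation inductive robustness axiomatization. arXiv:2606.18685 (2026)
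\bibitem{PT} Platzer, A., Tan, Y.K.: Differential equation invariance axiomatization. J. ACM \textbf{67} (2020)
\bibitem{Ra14} Ratschan, S.: Safety verification of non-linear hybrid systems is quasi-decidable. Formal Methods Syst. Des. \textbf{44} (2014)
\bibitem{Ra18} Ratschan, S.: Converse theorems for safety and barrier certificates. IEEE Trans. Autom. Control \textbf{63} (2018)
\bibitem{TP} Tan, Y.K., Platzer, A.: An axiomatic approach to existence and liveness for differential equations. Formal Aspects Comput. \textbf{33} (2021)
\end{thebibliography}

\appendix

\section{Construction of the Invariants}\label{app:inv}

The following consequence of the $L$-regular decomposition with parameters \cite[Proposition~1.4]{KP} is used.

\begin{quote}
\emph{Every semialgebraic family of bounded subsets of $\R^k$, $k\geq1$, is a finite union of semialgebraic families of the following kind.
After an orthogonal change of coordinates, each nonempty member is the graph of a function $g_0=g_1$, or the open band between functions $g_0<g_1$.
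These functions are $C^1$ on a $C^1$ submanifold of $\R^{k-1}$, and their gradients along it are bounded by a constant $L$ independent of the parameters.}
\end{quote}

The cited result allows real coefficients. The listed properties are first-order conditions on these finitely many coefficients.
So the coefficients can be chosen algebraic, which makes them definable over $\mathbb{Q}$, and a decomposition can be found by search. All other steps below are effective as well.

\begin{proof}[of Lemma~\ref{lem:convex}]
Induct on $k$, the case $k=0$ being trivial. Assume $\eta\leq1$.
Orthogonal maps preserve $\eta$-convexity, so it suffices to treat one family of graphs and bands as above.
Fix a rational $0<\kappa\leq\eta/(4L+9)$.
Split the family of bases into finitely many families on which each $\nabla g_i$ is within $\kappa$ of a constant rational vector $c_i$ with $|c_i|\leq L$.
By induction, cover these by families of $\kappa$-convex sets.
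Let $B$ be one such set. It remains to show that the part $A$ of the graph or band above $B$ is $\eta$-convex.

Let $\beta$ be a path given by $\kappa$-convexity of $B$, and let $\Delta=\beta(1)-\beta(0)$. Then
\begin{equation}\label{eq:grad}
|(g_i\circ\beta)'-c_i\cdot\Delta|\leq\kappa|\beta'|+L|\beta'-\Delta|\leq(L+2)\kappa|\Delta|.
\end{equation}
In particular, $g_i$ is Lipschitz on $B$ and extends continuously to the closure of $B$.

Let $p\in A$, let $q$ lie in the closure of $A$, and let $\beta$ join their projections.
Write $g_i\circ\beta=l_i+e_i$, where $l_i$ is affine and $e_i(0)=e_i(1)=0$.
With $\mu=2(L+2)\kappa|\Delta|$, inequality \eqref{eq:grad} gives
\[|e_i'|\leq\mu\qquad\text{and}\qquad|e_i(t)|\leq\mu\min\{t,1-t\}\leq2\mu t(1-t).\]
For a graph, the path $\sigma=(\beta,l_0+e_0)$ is as required.

For a band, let $l$ interpolate the last coordinates of $p$ and $q$ affinely.
Put $u=l-l_0$, $w=l_1-l_0$ and $\lambda=u/w$.
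Since $0<u(0)<w(0)$ and $0\leq u(1)\leq w(1)$, one has $0<\lambda<1$ on $[0,1)$. Define
\[\sigma=\bigl(\beta,\ (1-\lambda)\,g_0\circ\beta+\lambda\,g_1\circ\beta\bigr)=\bigl(\beta,\ l+(1-\lambda)e_0+\lambda e_1\bigr).\]
The first expression shows $\sigma([0,1))\subseteq A$. The second shows that $\sigma$ runs continuously from $p$ to $q$.
By the inequality of arithmetic and geometric means,
\[|\lambda'(t)|=\frac{|u(1)w(0)-u(0)w(1)|}{w(t)^2}\leq\frac{w(0)w(1)}{((1-t)w(0)+t\,w(1))^2}\leq\frac1{4t(1-t)}.\]
So the derivative of the last coordinate differs from $l'$ by at most $\mu+|\lambda'||e_1-e_0|\leq2\mu$.
Hence $|\sigma'-(q-p)|\leq\kappa|\Delta|+2\mu\leq\eta|q-p|$.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:lip}]
By Lemma~\ref{lem:convex}, cover the family by $N$ families of $\frac15$-convex \emph{cells}. Let $\Lambda$ be the convex cone $\{(r,y):|y|\leq r\}$.
Call a pair $(p,q)$ of points of $A_a$ a \emph{link} if $q-p\in\Lambda$ and some cell of $A_a$ contains one of the points and has the other in its closure.
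Let $p\preceq_a q$ if a chain of links leads from $p$ to $q$.

A shortest chain has at most two points in any cell. Otherwise the first and the last of them would form a link, by convexity of $\Lambda$, and shorten the chain.
Chains with at most $2N$ points therefore suffice, so the family of relations is semialgebraic.

For part~1, note that a polynomial vanishes along a compact analytic arc either identically or finitely often.
So finitely many points cut the graph into open arcs, each of which lies in one cell. Consecutive cut points form links.

For part~2, consider a link with $q-p=(r,y)$ and $r>0$. Almost convexity, with the path reversed if necessary, gives a path in $A_a$ from $p$ to $q$ whose velocity is within $\sqrt2r/5$ of $(r,y)$.
Its first coordinate increases, so it is a graph, with slope at most $(5+\sqrt2)/(5-\sqrt2)<2$. Concatenate these graphs along a chain.\qed
\end{proof}

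\begin{proof}[of Lemma~\ref{lem:inv}]
Let $m=n+1$. Let $T(b,r)$ be the Taylor polynomial of degree $m+1$ in $r$ of the solution with $x(0)=b$. It is a polynomial in $b,c,r$.
Since $r^{m+1}$ divides $f(T)-\partial_rT$, the quotient
\[G=r^{-m}\bigl(f(T+r^my)-\partial_rT\bigr)\]
is a polynomial that vanishes when $r=0$ and $y=0$. For $r>0$, any curve $x=T+r^my$ satisfies
\begin{equation}\label{eq:defect}
x'-f(x)=r^m\,(y'+my/r-G).
\end{equation}
Choose a rational $0<h\leq2^{-n}/3$ such that $|G|\leq\frac12$ on the cone
\[Z=\{(r,y):0\leq r\leq h,\ |y|\leq r/(2m)\}\]
for all $b,c$ within the bounds of $D$. Two facts follow.
\begin{enumerate}
\item[(i)] A solution whose coordinates $(r,y)$ lie in $Z$ at some time stays in $Z$ until $r=h$, and its $y$ is analytic and $1$-Lipschitz.
Indeed, $y'=G-my/r$ gives $|y'|\leq1$ in $Z$, and $|y|'\leq0$ where $|y|=r/(2m)>0$.
For the solution through the tip, $y$ is analytic at $0$ with $y=O(r^2)$, so this solution enters $Z$.
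\item[(ii)] Along a $2$-Lipschitz graph in $Z$, \eqref{eq:defect} gives $|x'-f(x)|\leq3r^m\leq(r/2)^n$.
\end{enumerate}
For $j\geq0$, apply Lemma~\ref{lem:lip} to the family
\[A^j_{a,b}=\{(r,y)\in Z: D(a,\,jh+r,\,T(b,r)+r^my)\}.\]
Let $P_0(a)$ be $\{x_0\}$ if $D(a,0,x_0)$ holds, and empty otherwise. Define
\begin{align*}
R_j(a)&=\{(jh+r,\,T(b,r)+r^my): b\in P_j(a),\ (0,0)\preceq^j_{a,b}(r,y)\},\\
P_{j+1}(a)&=\{b:((j+1)h,b)\in R_j(a)\}.
\end{align*}
These families are semialgebraic. As $D$ bounds $s$, only finitely many are nonempty. Let $R$ define the union of the $R_j$.

By reflexivity, $\{jh\}\times P_j(a)\subseteq R_j(a)$, which gives part~1.
A solution in $D$ that starts in $R_j(a)$ stays there until time $(j+1)h$, by (i), Lemma~\ref{lem:lip} and transitivity. At that time it lies in $R_{j+1}(a)$. This gives part~2.
For part~3, concatenate the graphs provided by Lemma~\ref{lem:lip}, and use (ii) with $r\leq\min\{s,1\}$.\qed
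\end{proof}

\section{Proof of Stability}\label{app:stable}

Let $\gamma$ be the solution from $\omega$ on a compact time interval.
By Gr\"onwall's inequality, as $\omega'\to\omega$ and $n\to\infty$, the $n$-trajectories from $\omega'$ and their derivatives approach $\gamma$ and $\gamma'$ uniformly on the part of this interval where they are defined.
On that part they are eventually within budget.
Below, \emph{nearby} refers to all $\omega'$ close enough to $\omega$ and all large enough $n$.

\begin{lemma}[Open Conditions]\label{lem:open}
Let $X_n$ and $Y_n$ be increasing sequences of sets.
Suppose that every point of $\gamma([0,T])$ is interior to some $X_n$, and that $\gamma(T)$ is interior to some $Y_n$.
Then $\omega$ is interior to some $U_n(X_n,Y_n)$.
\end{lemma}

\begin{proof}
By compactness, one $X_n$ is a neighborhood of $\gamma([0,T])$.
Nearby trajectories lie in $X_n$ up to time $T$, and those that last until $T$ are then in $Y_n$.
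So those that avoid $Y_n$ end before $T$, lie in $X_n$ and are within budget.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:stable}]
\emph{Strict formulas.}
These are shown by induction to be stable on $\mathit{true}$, hence on every $C$.
Theorem~\ref{thm:main} and soundness give $\sem{\varphi}_n\subseteq\sem{\varphi}$, so a formula that is stable on $\mathit{true}$ defines an open set.

Atoms and connectives are immediate, and an existential quantifier keeps its witness.
For $\forall x{\in}[v,w]$, cover the compact range of $x$ at $\omega$ by finitely many neighborhoods. They also cover the range at all close enough states.
Assignments are continuous. Tests, choices and compositions unfold in $\sem{\cdot}_n$ as they do in $\sem{\cdot}$.
A run of $\alpha^*$ with $j$ iterations is handled by $\sem{\dia{\alpha}^j\varphi}_n\subseteq\sem{\dia{\alpha^*}\varphi}_n$ for $n>j$.
For $\dia{x'=f\with\rho}\varphi$, apply Lemma~\ref{lem:open} to the witnessing solution.

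Suppose $[x'=f\with\rho]\varphi$ holds at $\omega$, where $\lnot\rho$ is strict.
If $\rho$ fails at $\omega$, then $\omega$ is interior to some $\sem{\lnot\rho}_n$, which suffices.
Otherwise the solution eventually leaves $\rho$, since it contains a clock and $\rho$ bounds it. Let $t_0$ be the infimum of the times at which $\rho$ fails.
As $\sem{\rho}$ is closed, it contains $\gamma([0,t_0])$, and so does the open set $\sem{\varphi}$.
Hence there is $T>t_0$ with $\gamma([0,T])\subseteq\sem{\varphi}$ and $\gamma(T)\in\sem{\lnot\rho}$. Apply Lemma~\ref{lem:open}.

\emph{Formulas over $C$.}
Show simultaneously that, for $\alpha:C\Rightarrow D$ and any $\varphi$ stable on $D$, the formula $\dia{\alpha}\varphi$ is stable on $C$.
Stability is preserved when $C$ is strengthened. Thus all cases other than flows and events are as above, with neighborhoods taken relative to $C$.

Let $\gamma:[0,T]\to\states$ be a run of $\mathrm{flow}(g)$ or $\mathrm{event}(g)$ from $\omega\in\sem{C}$ to $\sem{\varphi}$.
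Then $g>0$ on $(0,T)$, since a zero would be a local minimum with $\dot g=0$.
If $T>0$, then $\dot g>0$ at a zero of $g$ at time $0$, and $\dot g<0$ at a zero at time $T$.
Also $\gamma(T)\in\sem{D}$, so $\gamma(T)$ has an open neighborhood $O$ with $O\cap\sem{D}\subseteq\sem{\varphi}_n$ for large $n$.
Consider nearby trajectories that start in $\sem{C}$.
They satisfy $\exists x\,C$ throughout, and they lie in $\sem{\rho}_n$ until slightly after $T$.
At time $0$ they satisfy $g\geq0$, and by continuity $g>0$ or $\dot g\neq0$.

Suppose first that the program is a flow, and that $T=0$ or $g(\gamma(T))>0$.
Nearby trajectories have $g>0$ on $(0,T]$. This follows from closeness to $\gamma$ and, if $g(\omega)=0$, from the fact that $g$ increases along them near time $0$.
So they stay in the domain until $T$, when they are in $O\cap\sem{D}$.

In all other cases $g=0$ and $\dot g<0$ at $\gamma(T)$.
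Choose $\delta>0$, with $\delta<T$ if $T>0$, such that $\gamma$ lies in $O\cap\sem{\rho\land\dot g<0}$ on $I=[\max\{T-\delta,0\},T+\delta]$.
As before, nearby trajectories stay in the domain up to the start of $I$.
On $I$ they lie in $O$ and satisfy $\dot g<0$, and $g$ strictly decreases along them, to a negative value if they last until $T+\delta$.
So they stay in the domain up to the zero of $g$ in $I$. There they pass the test of the event and are in $O\cap\sem{D}$.

In both cases, a nearby trajectory that avoids the target ends before the time just found. It therefore lies in the domain and is within budget.\qed
\end{proof}

\section{Proofs for Exact Targets}\label{app:exact}

For a differential equation with flow $\Phi$, abbreviate
\begin{align*}
\Ex_Q(a,t)&\equiv\dia{x:=x_0;\,s:=0;\,x'=f,s'=1\with Q}\,s=t,\\
\Fl_Q(a,t,b)&\equiv\dia{x:=x_0;\,s:=0;\,x'=f,s'=1\with Q}(s=t\land x=b),
\end{align*}
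and omit $Q$ if it is $\mathit{true}$. So $\Fl(a,t,b)$ says that $t\geq0$ and $\Phi(a,t)=b$.

\begin{lemma}[Provable Flows]\label{lem:flow}
Let $\Phi$ be defined at $(a^*,t^*)$ with $t^*\geq0$. Let $\varepsilon,\eta>0$ be rational, and let $J=(J_a,J_t)$ be a rational matrix with $\|J-D\Phi(a^*,t^*)\|<\eta$.
For every small enough closed rectangle $N$ around $(a^*,t^*)$, \dL\ proves the following under the assumptions $(a,t),(\tilde a,\tilde t)\in N$ and $t,\tilde t\geq0$.
\begin{enumerate}
\item $\exists b\,\Fl(a,t,b)$. If $(a,t)$ is a fixed algebraic point, then $b$ may be required to lie in any given open rectangle containing $\Phi(a,t)$.
\item $\Fl(a,t,b)\to\Fl_H(a,t,b)$. Here $H(a,t,b,s,x)$ is arithmetic, and every $(s,x)$ satisfying it lies on a piecewise $C^1$ curve with $|x'-f|\leq\varepsilon$ from $(0,x_0)$ to $(t,b)$.
\item $\Fl(a,t,b)\land\Fl(\tilde a,\tilde t,\tilde b)\to|b-\tilde b-J(a-\tilde a,t-\tilde t)|\leq2\eta\,|(a-\tilde a,t-\tilde t)|$.
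\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Part 1.}
Choose $N$ and a rational $k$ with $|\Phi(a,s)|<k$ for $(a,t)\in N$ and $0\leq s\leq t$. Put $D\equiv0\leq s\leq t\land|x|<k$.
Apply Corollary~\ref{cor:event} to $\mathrm{event}(t-s)$ with $\rho\equiv|x|<k$, an open postcondition, and the compact precondition given by the assumptions and $x=x_0\land s=0$.
This proves part~1 and, with the invariant $s\geq0$, also $\Ex_D(a,t)$.

\emph{Part 2.}
By dInv and DR, an arithmetic invariant that holds initially can be added to the domain of $\Fl$.
By Dadj, so can an invariant of the reversed system that holds at $(t,b)$.
One such formula is $s<t\lor(s=t\land x=b)$. Adding it and applying Uniq gives, for every $Q$,
\begin{equation}\label{eq:uniq}
\vdash\Fl(a,t,b)\land\Ex_Q(a,t)\to\Fl_Q(a,t,b).
\end{equation}
In particular, $\Fl$ implies $\Fl_D$.
Apply Lemma~\ref{lem:inv} with $2^{-n}\leq\varepsilon$ to $D\land(a,t)\in N$ twice: to $x'=f$ from $x_0$, and to $x'=-f$ from $b$ with elapsed time $t-s$.
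Both invariants can be added to the domain. Let $H$ be their conjunction, and join the two curves provided by that lemma.

\emph{Part 3, equal initial states.}
Let $a=\tilde a$ and, by symmetry, $t\leq\tilde t$.
Use part~2 for $(a,\tilde t,\tilde b)$, with a smaller $\varepsilon$ if necessary.
Since $s\leq t$ is invariant within the domain $s\neq t$, axiom K\& shows that $s=t$ is reached within $H(a,\tilde t,\tilde b,s,x)$.
Then \eqref{eq:uniq} gives $H(a,\tilde t,\tilde b,t,b)$.
For small $\varepsilon$ and $N$, Gr\"onwall's inequality keeps the corresponding curve so close to $\Phi(a^*,t^*)$ during $[t,\tilde t]$ that its velocity is within $\eta$ of $J_t$.
So the arithmetic formula $H(a,\tilde t,\tilde b,t,b)$ implies $|b-\tilde b-J_t(t-\tilde t)|\leq\eta|t-\tilde t|$.
In particular, $\Fl$ is provably single-valued.

\emph{Part 3, equal times.}
Write $f(x,c)-f(\tilde x,\tilde c)=A(x-\tilde x)+B(a-\tilde a)$, where the polynomial matrices $A,B$ are the averages of the partial derivatives of $f$ along the connecting segment.
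Consider the joint system
\[x'=f(x,c),\quad\tilde x'=f(\tilde x,\tilde c),\quad M'=AM+B,\quad s'=1\quad\&\quad s\leq t,\]
started from $x=x_0$, $\tilde x=\tilde x_0$, $s=0$ and the matrix $M$ of the projection $a\mapsto x_0$.
The vector $e=x-\tilde x-M(a-\tilde a)$ starts at $0$ and satisfies $e'=Ae$, so $e=0$ is an invariant.
For $a=\tilde a=a^*$, the equation for $M$ is the variational equation, so $M(t^*)=\partial_a\Phi(a^*,t^*)$.
For small $N$, Corollary~\ref{cor:event} therefore proves that the joint system reaches $s=t\land\|M-J_a\|<\eta$.
Lemma~\ref{lem:open} and Theorem~\ref{thm:main} prove that it stays bounded within its domain.
Name the final values $b_1,b_2$ of $x,\tilde x$, and delete $(\tilde x,M)$, respectively $(x,M)$, by BDG. This proves
\[\exists b_1\exists b_2\,\bigl(\Fl(a,t,b_1)\land\Fl(\tilde a,t,b_2)\land|b_1-b_2-J_a(a-\tilde a)|\leq\eta|a-\tilde a|\bigr).\]
The case of equal initial states gives $b_1=b$ and compares $b_2$ with $\tilde b$. Part~3 follows by the triangle inequality.\qed
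\end{proof}

\begin{lemma}[Provable Minima]\label{lem:min}
For every \dL\ formula, \dL\ proves: if it defines a continuous real function on a given nonempty compact semialgebraic set, then this function has a minimum there.
\end{lemma}

\begin{proof}
If a nonempty definable set of reals is bounded above and has no supremum, then ``$s$ is not an upper bound'' satisfies the premise of RI for some $r$ but not its conclusion.
So \dL\ proves the supremum scheme for all formulas.
The extreme value theorem holds in every expansion of an ordered field that satisfies this scheme \cite{Mi}.
By completeness of first-order logic, it has a derivation from the scheme, with a relation symbol for the graph of the function.
Replace that symbol by the given formula.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:exact}]
Assume that $K\geq1$ and $\varepsilon$ are rational. Express the graph of $F$ by the formulas $\Fl$.
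By Lemma~\ref{lem:flow} there are a rational matrix $J$ and a closed rectangle $N$ around $z^*$, within distance $\varepsilon$ of $z^*$, such that \dL\ proves that $F$ is a total function on $S\cap N$ with
\begin{equation}\label{eq:lin}
|F(z')-F(z)-J(z'-z)|\leq|z'-z|/(4K).
\end{equation}
Choose a rational $0<\delta\leq\varepsilon$ such that $N$ contains the ball of radius $6K\delta$ around $z^*$.
Algebraic points are dense in $S$. Pick one, $z^\circ$, with $|z^\circ-z^*|\leq\delta$ and $|F(z^\circ)-F(z^*)|<\delta$.
Let $d$ be the tuple of the variables in $V\setminus y$, followed by zeros.
By part~1 of Lemma~\ref{lem:flow}, there is an open rectangle $O\ni\omega$ with $\vdash O\to|F(z^\circ)-d|\leq\delta$.

Condition (a) and the truth of \eqref{eq:lin} imply the following statement.
\begin{quote}
$(*)$ For all $z\in S$ with $|z-z^\circ|\leq4K\delta$ and all $|e|\leq\delta$, there is $z'\in S\cap N$ with $|z'-z|\leq K|e|$ and $|J(z'-z)-e|\leq|e|/4$.
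\end{quote}
It is arithmetic, hence provable.

Now reason in \dL\ under the assumption $O$. By \eqref{eq:lin} and Lemma~\ref{lem:min}, the function
\[h(z)=|F(z)-d|+|z-z^\circ|/(4K)\]
has a minimizer $z$ on $S\cap N$.
Since $h(z)\leq h(z^\circ)\leq\delta$, statement $(*)$ applies to $z$ and $e=d-F(z)$.
The resulting $z'$ has $|F(z')-d|\leq|e|/2$ by \eqref{eq:lin}, so $h(z')\leq h(z)-|e|/4$.
Minimality forces $F(z)=d$.

Thus $z$ is a sketch without defects whose first state agrees with the current one outside $y$.
By part~2 of Lemma~\ref{lem:flow}, each continuous step runs within its formula $H$.
By condition (b), it is a valid arithmetic fact that $H$ implies the domain of that step for $z\in S\cap N$.
So each $\pi_i$ provably leads from $\omega_{i-1}$ to $\omega_i$, and the program axioms give $\varphi$.
The statement about compact sets follows by a finite cover.\qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor:ae}]
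Partition the set of values of $y$ satisfying $\theta$ into finitely many semialgebraic smooth manifolds $Z$.
Consider all paths of $\alpha$, where a continuous step may also be replaced by the test of its domain. Then only positive durations are needed.
For each path and each $Z$, ignore all tests and domains, and let $G$ map an initial point in $Z$ and positive durations to the final value of $v$.
These are countably many smooth maps on manifolds. By Sard's theorem, almost every $u^*$ is a regular value of all of them.

Take a run $z^*$ that reaches such a value $u^*$.
Each test and each domain on its path is strict, hence open.
Replace it by a finite union of open rectangles that cover the relevant part of the run and whose closures it contains.
By Corollary~\ref{cor:event}, the replacement provably implies the original.
So it suffices to treat this arithmetic path, preceded by $?\theta$, with $\psi\equiv v=u$.

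Let $S$ consist of its sketches that have $\omega_0|_y\in Z$ and lie in a small closed rectangle around $z^*$. This set is closed, because $Z$ is locally closed and the open tests hold near $z^*$.
Near $z^*$, it is smoothly parameterized by $\omega_0|_y\in Z$, the durations and the defects, with $u$ determined as the final value of $v$.
In these coordinates $F=(u,\text{defects})$, and $u=G$ when the defects vanish.
As $u^*$ is a regular value of $G$, the map $F$ is a submersion at $z^*$, which gives (a).
Condition (b) follows from Gr\"onwall's inequality, since the domains are open.
Theorem~\ref{thm:exact} completes the proof.\qed
\end{proof}

\end{document}
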